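# Additivity with one factor arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dunn–Lurie additivity theorem identifies $\mathbb E_k\otimes\mathbb E_l$ with $\mathbb E_{k+l}$. We compute all spaces of operations of $P\otimes Q$ when $P$ is coherent, for example $P=\mathbb E_k$, and $Q$ is an arbitrary unital $\infty$-operad. We also characterize the operads $P$ for which our formula holds. The same method proves additivity for topological conically stratified spaces, and hence Ginot's conjecture on constructible factorization algebras with no smoothness hypothesis.

## 1. Introduction

"Operad" means $\infty$-operad, and $\otimes$ is the Boardman–Vogt tensor product of [HA, §2.2.5].

### Previous results

Lurie [DAG, Theorem 1.2.2] proved $\mathbb E_k\otimes\mathbb E_l\simeq\mathbb E_{k+l}$, the derived form of a theorem of Dunn [Du]. See [FV] for the strict tensor product.

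The known extensions keep both factors geometric.

* Ginot [Gi] and Matsuoka [Ma] proved additivity for locally constant factorization algebras on manifolds. Ginot conjectured the stratified version [Gi, §6.1].
* Ayala and Berry [AB] proved additivity for factorization algebras with Weiss hyperdescent, and for locally constant ones on manifolds. The stratified statement remained a conjecture.
* Carmona and Švraka [CŠ] proved Ginot's conjecture for manifolds with corners. They announced the extension to conically smooth spaces, for which [SSS] refers to Švraka's thesis. I have not seen the thesis, and I regard the conically smooth case as known.

For general operads, Schlank and Yanovski [SY] bounded the connectivity of a tensor product of reduced operads. Barkan and Steinebrunner [BS] described any tensor product by a colimit over necklaces, whose terms are iterated composites of unbounded length.

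### New results

Let $P$ be a unital operad, with $\infty$-category of colours $P_1$. An object $c\in P^\otimes$ is a finite family of colours $(c_j)_{j\in|c|}$. For a colour $p$, let $\mathcal D_p=(P^\otimes_{\rm act})_{/p}$ be the $\infty$-category of operations $c\to p$. Unitality allows us to delete inputs of an operation.

**Definition.** An *amalgam* of $d,d'\in\mathcal D_p$ is a cospan $d\to e\leftarrow d'$ in $\mathcal D_p$ with $|d|\to|e|$ and $|d'|\to|e|$ injective. Amalgams form an $\infty$-category $\operatorname{Am}(d,d')$, whose morphisms are all maps under $d$ and $d'$. We say that $P$ *has amalgamation* if every $\operatorname{Am}(d,d')$ is weakly contractible.

Given colours $(x_s)_{s\in S}$, let $\mathcal C_S(p)$ be the $\infty$-category of triples
$$c\in\mathcal D_p,\qquad \sigma:S\to|c|,\qquad \gamma=(x_s\to c_{\sigma(s)})_{s\in S}.$$
For a unital operad $Q$ with colours $y_s$ and $q$, we construct in §4 a natural map
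$$\theta:\ \operatorname*{colim}_{(c,\sigma,\gamma)\in\mathcal C_S(p)^{\rm op}}\ \prod_{j\in|c|}\operatorname{Mul}_Q\big((y_s)_{\sigma(s)=j};q\big)\longrightarrow \operatorname{Mul}_{P\otimes Q}\big((x_s,y_s)_{s\in S};(p,q)\big).$$
The transition maps on the left delete inputs in $Q$.

**Theorem A.** *For a unital operad $P$, the following are equivalent.*

1. *$P$ has amalgamation.*
2. *The map $\theta$ is an equivalence for every unital operad $Q$ and all choices of colours.*

*Both hold if $P$ is coherent and $P_1$ is an $\infty$-groupoid.*

For $P=\mathbb E_k$ the formula becomes finite. Let $F(S)$ be the poset of ordered partitions of $S$, where $\alpha\le\beta$ if $\beta$ is obtained by subdividing blocks of $\alpha$. It is opposite to the face poset of the permutohedron. Write $\wedge$ for the common refinement of the underlying partitions.

**Theorem B.** *For $k\geq1$ and every unital operad $Q$,*
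$$\operatorname{Mul}_{\mathbb E_k\otimes Q}\big((y_s)_{s\in S};q\big)\simeq\operatorname*{colim}_{(\alpha_1,\dots,\alpha_k)\in F(S)^k}\ \prod_{B\in\alpha_1\wedge\dots\wedge\alpha_k}\operatorname{Mul}_Q\big((y_s)_{s\in B};q\big).$$
*For reduced operads this has two consequences.*

1. *If each $Q(n)$ is a finite complex, the series $f_Q(z)=\sum_{n\ge0}\chi(Q(n))z^n/n!$ satisfies $f_{\mathbb E_1\otimes Q}(z)=1/f_Q(-z)$.*
2. *For $k\ge3$, a map $Q\to Q'$ becomes an equivalence after tensoring with $\mathbb E_k$ if and only if every $Q(n)\to Q'(n)$ is an integral homology equivalence.*

A *conical space* is a Hausdorff stratified space locally of the form $\mathbb R^k\times C(L)$ with $L$ compact. No smooth structure is assumed. Such a space $X$ has a little-disks operad $\mathbb E_X$, and $\mathbb E_{\mathbb R^k}\simeq\mathbb E_k$. Precise definitions are in §6 and §8.

**Theorem C.** *For all conical spaces $X$ and $Y$, products of open sets induce an equivalence of operads $\mathbb E_X\otimes\mathbb E_Y\simeq\mathbb E_{X\times Y}$.*

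**Theorem D.** *Let $\mathcal V$ be a symmetric monoidal $\infty$-category with sifted colimits preserved by its tensor product. For all conical spaces $X$ and $Y$, pushforward is a symmetric monoidal equivalence of $\infty$-categories of constructible factorization algebras*
$$\operatorname{Fact}^c(X\times Y;\mathcal V)\simeq\operatorname{Fact}^c\big(X;\operatorname{Fact}^c(Y;\mathcal V)\big).$$

Theorems A and B remove every hypothesis except unitality from one factor. Theorems C and D remove smoothness from both. Theorem C contains Lurie's theorem, which is not used in its proof.

The shape of the formula is suggested by Lurie's wreath product [DAG, §B.7], by the product formula for configuration categories [BW], and by Milgram's permutohedral models [Mi].

## 2. Conventions

We write $\mathcal S$ for spaces and $\|\mathcal C\|$ for the classifying space of $\mathcal C$. A functor is a *weak equivalence* if it induces an equivalence of classifying spaces. The coend of a presheaf $K$ and a functor $G$ on $\mathcal J$ is $K\otimes_{\mathcal J}G$.

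The partitions of a finite set $T$ form a poset $\Pi_T$, with $\rho\le\pi$ if $\rho$ refines $\pi$. A map $\sigma$ with domain $T$ has a partition $\ker\sigma$ into nonempty fibres.

A $P$-algebra in $(\mathcal S,\times)$ is a *Segal functor* $A:P^\otimes\to\mathcal S$, meaning that $A(c)\simeq\prod_jA(c_j)$ [HA, 2.4.2.5]. A $(P\otimes Q)$-algebra is a functor on $P^\otimes\times Q^\otimes$ that is Segal in each variable. Every colour of $P\otimes Q$ is equivalent to a pair $(p,q)$.

For a finite set $I$, let $\mathcal I$ be the category of finite sets over $I$ and injections. Suppose we are given an operad $\mathcal O$ and functors $G_i:\mathcal O_1\to\mathcal S$ for $i\in I$. For $T\in\mathcal I$, write $G_t$ for the functor attached to the image of $t$, and write $G_T$ for the external product of the $G_t$. The free algebra formula [HA, §3.1.3] reads
$$\operatorname{Free}_{\mathcal O}\Big(\coprod_iG_i\Big)(o)\simeq\operatorname*{colim}_{T\in\mathcal I^\simeq}\ \operatorname{Mul}_{\mathcal O}(-;o)\otimes_{\mathcal O_1^T}G_T.\tag{2.1}$$
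The summands are distinguished by their *weight*, which is an algebra map to the commutative monoid $\mathbb N^I$. The summand $T=I$ is the *multilinear part*. If $G_i=\operatorname{Map}(x_i,-)$, it is $\operatorname{Mul}_{\mathcal O}((x_i)_i;o)$.

## 3. The algebra generated by a functor

Let $\operatorname{Seg}:\operatorname{Fun}(P^\otimes,\mathcal S)\to\operatorname{Alg}_P(\mathcal S)$ be left adjoint to the inclusion. We give a formula for it. The formula is a relative of the necklace formula [BS], and is motivated by Leinster's description of such functors as colax monoidal functors [Le].

Let $\operatorname{Tw}$ be the category of maps of finite sets $\varphi:r\to m$. A morphism to $\varphi':r'\to m'$ is a pair $u:r\to r'$, $f:m'\to m$ with $\varphi=f\varphi'u$. Put
$$\mathcal T_p=\mathcal D_p\times_{\rm Fin}\operatorname{Tw}.$$
Its objects are pairs $(c,\varphi:|c|\to m)$. For $\mu\in m$, let $c^\mu$ be the subfamily of $c$ indexed by $\varphi^{-1}(\mu)$.

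Given a morphism $(c,\varphi)\to(c',\varphi')$ and $\mu\in m'$, the composite $c\to c'\to c'^{\mu}$ factors uniquely through the inert map $c\to c^{f(\mu)}$. Thus any $\Phi:P^\otimes\to\mathcal S$ defines a functor on $\mathcal T_p$,
$$\Phi^\flat(c,\varphi)=\prod_{\mu\in m}\Phi(c^\mu).$$
Formally, the triples $(c,\varphi,\mu)$ form a right fibration over $\mathcal T_p$, and cocartesian transport makes $c^\mu$ a functor of the triple. Then $\Phi^\flat$ is the right Kan extension of $\Phi(c^\mu)$.

**Lemma 3.1.** *There is an equivalence $\operatorname{colim}_{\mathcal T_p}\Phi^\flat\simeq\operatorname{Seg}(\Phi)(p)$, natural in $\Phi$ and $p$.*

*Proof.* The projection $\mathcal T_p\to\mathcal D_p$ has the left adjoint $c\mapsto(c,|c|\to\ast)$, so it is cofinal. For a Segal functor $A$ this gives
$$\operatorname{colim}_{\mathcal T_p}A^\flat\simeq\operatorname{colim}_{\mathcal D_p}A\simeq A(p).$$
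The unit $\Phi\to\operatorname{Seg}(\Phi)$ therefore induces a natural map $\operatorname{colim}\Phi^\flat\to\operatorname{Seg}(\Phi)(p)$. Both sides preserve sifted colimits in $\Phi$. We may thus assume that $\Phi=\coprod_i\operatorname{Map}(a_i,-)$ is a finite coproduct of corepresentables. Then $\operatorname{Seg}(\Phi)$ is free, with one generator for each entry of each $a_i$.

The colimit is $\|\mathcal E\|$, where $\mathcal E$ is the category of elements of $\Phi^\flat$. Its objects have the form
$$z=\big(c,\ \varphi:|c|\to m,\ (i_\mu,\ \alpha_\mu:a_{i_\mu}\to c^\mu)_{\mu\in m}\big).$$
Let $\mathcal E_1$ be the full subcategory on which all $\alpha_\mu$ are inert. Let $\mathcal E_2\subset\mathcal E_1$ be the full subcategory on which $\varphi$ is also bijective. For a morphism $\alpha$ of $P^\otimes$, write $\operatorname{dom}\alpha$ for the set of indices not sent to the base point.

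Take $w=(d,\psi:|d|\to n,(i_\nu,\beta_\nu)_\nu)\in\mathcal E_1$. We compute $\operatorname{Map}(w,z)$. An active map $d\to c$ amounts to maps $d\to c^\mu$ whose domains partition $|d|$. Precomposition with an inert map is an inclusion of path components. So, if we ignore the structure maps to $p$, the morphisms $w\to z$ form a discrete set $J(w,z)$. It consists of the maps $f:m\to n$ such that

* $i_\mu=i_{f(\mu)}$ for every $\mu$;
* for each $\nu$, the set $\operatorname{dom}\beta_\nu$ is the disjoint union of the sets $\operatorname{dom}\alpha_\mu$ with $f(\mu)=\nu$.

The space $\operatorname{Map}(w,z)$ is the fibre of $J(w,z)\to\operatorname{Mul}_P(d;p)$ over the structure map of $d$.

Factoring each $\alpha_\mu$ as an inert map followed by an active map gives $z^0\to z$ with $z^0\in\mathcal E_1$. This does not change $J(w,-)$. Hence $\mathcal E_1$ is coreflective in $\mathcal E$.

Replacing $\psi$ by $\operatorname{id}_{|d|}$ gives $w\to w'$ with $w'\in\mathcal E_2$. For $z\in\mathcal E_2$, both $J(w',z)$ and $J(w,z)$ are the set of bijections $m\cong|d|$ that match the generators attached to the inputs. Hence $\mathcal E_2$ is reflective in $\mathcal E_1$.

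It follows that $\|\mathcal E\|\simeq\|\mathcal E_2\|$. Finally, $\mathcal E_2$ is the $\infty$-groupoid of operations with output $p$ whose inputs are labelled by generators. Our map applies each operation to its labels, so it is an equivalence by (2.1). ∎

## 4. The comparison map

Fix unital operads $P$ and $Q$, a finite set $I$, functors $g_i:P_1\to\mathcal S$, and colours $y_i$ of $Q$. We allow non-corepresentable $g_i$ because this is needed in §6.

For $T\in\mathcal I$, let $\mathcal C_T(p)\to\mathcal D_p$ be the left fibration with objects
$$\Big(c,\ \ \sigma:T\to|c|,\ \ \gamma\in\prod_{t\in T}g_t(c_{\sigma(t)})\Big).$$
Let $\mathcal C^\pi_T(p)$ be the full subcategory on which $\ker\sigma\le\pi$. Let $\mathcal C^{\pi,\pi'}_{T\sqcup T'}(p)\subset \mathcal C_{T\sqcup T'}(p)$ be defined by $\ker(\sigma|_T)\le\pi$ and $\ker(\sigma|_{T'})\le\pi'$.

Call $g=(g_i)$ a *Künneth family* if the forgetful functor
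$$\mathcal C^{\pi,\pi'}_{T\sqcup T'}(p)\longrightarrow\mathcal C_T^\pi(p)\times\mathcal C^{\pi'}_{T'}(p)\tag{4.1}$$
is a weak equivalence for all $p$, all $T,T'\in\mathcal I$, and all $\pi\in\Pi_T$, $\pi'\in\Pi_{T'}$.

A presheaf $N$ on $\mathcal I$ is *reduced* if $N(\emptyset)\simeq\ast$. It then defines presheaves $K_N(\pi)=\prod_{B\in\pi}N(B)$ on the posets $\Pi_T$. The main example is $N_q(T)=\operatorname{Mul}_Q((y_t)_{t\in T};q)$.

**Proposition 4.1.** *There is a natural map*
$$\theta:\Theta(g,y;p,q)\longrightarrow\operatorname{Mul}_{P\otimes Q}\big((-,y_i)_{i\in I};(p,q)\big)\otimes_{P_1^I}g_I$$
*whose source is*
$$\Theta(g,y;p,q)\simeq K_{N_q}\otimes_{\Pi_I}\big(\pi\mapsto\|\mathcal C^\pi_I(p)\|\big)\simeq\operatorname*{colim}_{\mathcal C_I(p)^{\rm op}}K_{N_q}(\ker\sigma).\tag{4.2}$$
*If $g$ is a Künneth family, then $\theta$ is an equivalence.*

For $g_i=\operatorname{Map}(x_i,-)$ this is the map in Theorem A.

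*Proof.* Put $G=\coprod_ig_i\times\operatorname{Map}(y_i,-)$, a functor on $P_1\times Q_1$.

**Step 1: construction.** Since $P$ is unital, the empty family $\emptyset$ is a zero object of $P^\otimes$. Let $H$ be a functor from $P_1$ to a pointed presentable $\infty$-category. Its left Kan extension to $P^\otimes$ has values
$$(\operatorname{Lan}H)(c)=\operatorname{colim}H\ \sqcup\ \coprod_jH(c_j).$$
The first summand comes from the null maps and equals $(\operatorname{Lan}H)(\emptyset)$. Let $H^\vee$ be the cofibre of the map from this constant functor to $\operatorname{Lan}H$. Then $H^\vee(c)=\coprod_jH(c_j)$, and
$$\operatorname{Map}(H^\vee,A)\simeq\operatorname{Map}(H,A|_{P_1})\quad\text{whenever }A(\emptyset)=0.$$
This construction commutes with colimit-preserving functors of the target.

Since $Q$ is unital, $\operatorname{Alg}_Q(\mathcal S)$ is pointed. Take $H(p)=\operatorname{Free}_Q(G(p,-))$, and regard $H^\vee$ as a functor $P^\otimes\times Q^\otimes\to\mathcal S$. Apply $\operatorname{Seg}$ in the first variable. For every $(P\otimes Q)$-algebra $A$,
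$$\operatorname{Map}(\operatorname{Seg}H^\vee,A)\simeq\operatorname{Map}(H^\vee,A)\simeq\operatorname{Map}(G,A|_{P_1\times Q_1}).$$
We obtain a map
$$\operatorname{Seg}H^\vee\longrightarrow\operatorname{Free}_{P\otimes Q}(G),\tag{4.3}$$
which is an equivalence if its source is Segal in the $Q$-variable. Define $\theta$ to be the part of (4.3) lying over the multilinear summand at $(p,q)$. It is natural in $g,y,p,q$ and $Q$.

**Step 2: identification of $H^\vee$.** Put $g_i^+=((g_i)_+)^\vee$, so that $g_i^+(c)=(\coprod_jg_i(c_j))_+$. For a presheaf $N$ on $\mathcal I$, define
$$\Phi_N=N\otimes_{\mathcal I}\Big(T\mapsto\prod_{t\in T}g_t^+\Big),$$
where injections act by inserting base points.

The functor $\operatorname{Alg}_Q(\mathcal S)\to\mathcal S_*^I$, $A\mapsto(A(y_i))_i$, is restriction along a map from the coproduct of $I$ copies of $\mathbb E_0$ to $Q$. The active category of this coproduct is $\mathcal I$. By the formula for operadic left Kan extension, the left adjoint sends $(Z_i)$ to the algebra
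$$q\longmapsto N_q\otimes_{\mathcal I}\Big(T\mapsto\prod_{t\in T}Z_t\Big).$$
It sends $((g_i)_+)_i$ to $H$, and hence sends $(g_i^+)_i$ to $H^\vee$. Therefore $H^\vee(-,q)\simeq\Phi_{N_q}$.

Explicitly,
$$\Phi_N(c)\simeq\operatorname*{colim}_{T\in\mathcal I^\simeq}\ \coprod_{\sigma:T\to|c|}N(T)\times\prod_{t\in T}g_t(c_{\sigma(t)}).\tag{4.4}$$
A morphism of $P^\otimes$ deletes the elements of $T$ sent to the base point and pushes the remaining labels forward. Indeed, both sides preserve colimits in $N$. On representable $N$, the formula is the expansion of a product of spaces with disjoint base points.

**Step 3: computation of $\operatorname{Seg}\Phi_N$.** Let $N$ be reduced, and put $\widetilde{\mathcal C}_T=\mathcal C_T(p)\times_{\mathcal D_p}\mathcal T_p$. Multiply the formulas (4.4) for the subfamilies $c^\mu$. A morphism of $\mathcal T_p$ loses no label, because its map $c\to c'$ is active. Lemma 3.1 therefore gives
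$$\operatorname{Seg}(\Phi_N)(p)\simeq\operatorname*{colim}_{T\in\mathcal I^\simeq}\ \operatorname*{colim}_{(c,\sigma,\gamma,\varphi)\in\widetilde{\mathcal C}_T}K_N(\ker\varphi\sigma).\tag{4.5}$$
For $N=N_q$, the summand indexed by $T$ has the weight of $T$.

Let $\Lambda\subset\Pi_T$ be closed under refinement. Consider the projection
$$\{\ker\varphi\sigma\in\Lambda\}\subset\widetilde{\mathcal C}_T\quad\longrightarrow\quad\{\ker\sigma\in\Lambda\}\subset\mathcal C_T(p).\tag{4.6}$$
It is a cartesian fibration, with transport given by precomposing $\varphi$. Each fibre has the terminal object $\varphi=\operatorname{id}$. So (4.6) is a weak equivalence.

For every presheaf $K$ on $\Pi_T$ we deduce
$$\operatorname*{colim}_{\widetilde{\mathcal C}_T}K(\ker\varphi\sigma)\simeq K\otimes_{\Pi_T}\big(\pi\mapsto\|\mathcal C_T^\pi(p)\|\big)\simeq\operatorname*{colim}_{\mathcal C_T(p)^{\rm op}}K(\ker\sigma).$$
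Indeed, all three expressions preserve colimits in $K$, and (4.6) identifies them naturally on representables. Taking $T=I$ proves (4.2).

**Step 4: products.** Assume that $g$ is a Künneth family. For reduced $N$ and $N'$ we have $\Phi_N\times\Phi_{N'}=\Phi_{N\boxtimes N'}$, where $N\boxtimes N'$ is a presheaf on finite sets over $I\sqcup I$. By (4.5), the map
$$\operatorname{Seg}(\Phi_N\times\Phi_{N'})(p)\to\operatorname{Seg}(\Phi_N)(p)\times\operatorname{Seg}(\Phi_{N'})(p)$$
is a colimit, over pairs $(T,T')$, of the maps
$$\operatorname*{colim}_{\widetilde{\mathcal C}_{T\sqcup T'}}K(\ker\varphi\sigma|_T)\times K'(\ker\varphi\sigma|_{T'})\longrightarrow\operatorname*{colim}_{\widetilde{\mathcal C}_T}K(\ker\varphi\sigma)\times\operatorname*{colim}_{\widetilde{\mathcal C}_{T'}}K'(\ker\varphi\sigma),$$
with $K=K_N$ and $K'=K_{N'}$.

These maps are defined for all presheaves $K$ and $K'$, and both sides preserve colimits in each. When $K$ and $K'$ are represented by $\pi$ and $\pi'$, the weak equivalences (4.6) identify the map with (4.1). So it is always an equivalence.

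The same argument applies when $N$ is indexed by a disjoint union of copies of $I$. Also $\operatorname{Seg}(\ast)=\ast$. By induction, $\operatorname{Seg}$ preserves each product $H^\vee(-,b)\simeq\prod_j\Phi_{N_{b_j}}$ with $b\in Q^\otimes$. Thus the source of (4.3) is Segal in the $Q$-variable. ∎

## 5. Proof of Theorem A

### Amalgamation implies the formula

We show that if $P$ has amalgamation, then every family is Künneth.

Let $\operatorname{Am}\to\mathcal D_p\times\mathcal D_p$ be the $\infty$-category of all amalgams, full in the $\infty$-category of cospans, with its projection to the two ends. Put
$$\mathcal B=\mathcal C_T^\pi(p)\times\mathcal C_{T'}^{\pi'}(p),\qquad\mathcal H=\mathcal B\times_{\mathcal D_p\times\mathcal D_p}\operatorname{Am}.$$
The functor (4.1) factors through $\mathcal H$, using the amalgam $c\to c\leftarrow c$. This functor into $\mathcal H$ has a left adjoint, which pushes both sets of labels forward to the middle object $e$. Injectivity of the two legs ensures that the conditions on $\ker\sigma$ are preserved. It remains to show that $\mathcal H\to\mathcal B$ is a weak equivalence.

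Let $b\in\mathcal B$ lie over $(d,d')$. Consider the inclusion of the fibre
$$\iota:\operatorname{Am}(d,d')\to\mathcal H\times_{\mathcal B}\mathcal B_{b/}.$$
An object $\xi$ of the target consists of a map $b\to b_1$ and an amalgam $d_1\to e\leftarrow d_1'$. The comma category $\iota_{/\xi}$ is the category of amalgams of $d$ and $d'$ formed in
$$(\mathcal D_p)_{/e}\simeq\prod_{j\in|e|}\mathcal D_{e_j}.$$
It is a finite product of amalgam categories, so it is weakly contractible.

By Quillen's Theorem A, $\iota$ is a weak equivalence, so its target is weakly contractible. A second application of Quillen's theorem shows that $\mathcal H\to\mathcal B$ is a weak equivalence. Proposition 4.1 now gives (1)⇒(2).

### The formula implies amalgamation

Let $d:(x_t)_{t\in T}\to p$ and $d':(x_t)_{t\in T'}\to p$ be operations. Let $Q$ be the operad with colours $1,2,q$ whose algebras are two $\mathbb E_0$-algebras $A_1,A_2$ together with a map $A_1\otimes A_2\to A_q$. Its initial algebra in spaces is terminal, so $Q$ is unital.

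Take $I=T\sqcup T'$ and $g_t=\operatorname{Map}(x_t,-)$. Put $y_t=1$ on $T$ and $y_t=2$ on $T'$. There are no generators of colour $q$. Hence both $A=H^\vee$ and $A=\operatorname{Free}_{P\otimes Q}(G)$ satisfy
$$A(-,q)\simeq A(-,1)\times A(-,2).$$
Apply (2) to the index sets $I$, $T$, $T'$ with outputs $q$, $1$, $2$ respectively. It follows that
$$\operatorname{Seg}H^\vee(p,q)\to\operatorname{Seg}H^\vee(p,1)\times\operatorname{Seg}H^\vee(p,2)$$
is an equivalence in multilinear weight. The space $\mathbb E_0(n)$ is a point for $n\le1$ and is empty otherwise. So Step 4 above identifies this map with (4.1) for the discrete partitions $\pi$ and $\pi'$.

For discrete $\pi$, an object of $\mathcal C^\pi_T(p)$ is a factorization $(x_t)_t\to c\to p$ whose first map is injective on indices. Composition defines a functor to the space $\operatorname{Mul}_P((x_t)_t;p)$. Its fibres have initial objects, so it is a weak equivalence. Consequently
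$$\mathcal C^{\pi,\pi'}_{T\sqcup T'}(p)\to\operatorname{Mul}_P((x_t)_{t\in T};p)\times\operatorname{Mul}_P((x_t)_{t\in T'};p)$$
is a weak equivalence. The target is an $\infty$-groupoid, so the fibres are weakly contractible. The fibre over $(d,d')$ is $\operatorname{Am}(d,d')$. This proves (2)⇒(1).

### Coherent operads

Suppose that $P$ is coherent and $P_1$ is an $\infty$-groupoid. In the proof of [DAG, Proposition 1.5.11], Lurie shows that the category of amalgams with $|d|\sqcup|d'|\to|e|$ surjective is weakly contractible. (It is denoted $\overline{\mathcal C}[\sigma]$ there.) This category is coreflective in $\operatorname{Am}(d,d')$, by deleting the unused inputs of $e$. So $P$ has amalgamation. ∎

## 6. Conical spaces

A *stratified space* is a Hausdorff space with a continuous map to a poset, whose upward closed subsets are declared open. A *basic* is an open subset admitting a stratum-preserving homeomorphism, or *chart*, from $\mathbb R^k\times C(L)$. Here $L$ is a compact stratified space, possibly empty, and $C(L)$ is its open cone. The *centre* $\mathbb R^k\times\{\ast\}$ is the least stratum of the basic.

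A stratified space is *conical* if every point lies in the centre of a basic. Products of basics are basics, since $C(L)\times C(L')\cong C(L*L')$.

A *box* in a chart is a product of $k$ bounded open intervals with a truncated cone $C_\varepsilon(L)$. If $U$ has a chart with origin $x$, the boxes $U_\varepsilon=(-\varepsilon,\varepsilon)^k\times C_\varepsilon(L)$ form a neighbourhood basis of $x$. Apply $s\mapsto s/(1+t|s|/\varepsilon)$ to each Euclidean coordinate and to the radial coordinate. This gives a homotopy of stratum-preserving injections with
$$h_t:U\to U,\qquad h_0=\operatorname{id},\qquad h_1(U)=U_\varepsilon,\qquad h_t(U_\varepsilon)\subset U_\varepsilon.\tag{6.1}$$

Let $X$ be conical, and let $\mathfrak B$ be a basis of $X$ consisting of basics. Every sufficiently small member of $\mathfrak B$ containing $x$ has $x$ in its centre. Let $W$ be the class of inclusions of basics with the same least stratum. A functor on $\mathfrak B$ is *local* if it inverts $W$.

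The unital operad $\mathfrak B^\otimes$ has the members of $\mathfrak B$ as colours. It has one operation $(U_j)_j\to U$ if the $U_j$ are pairwise disjoint subsets of $U$, and none otherwise. Let $\mathbb E_{\mathfrak B}$ be its localization at $W$ in operads. Write $\mathbb E_X$ when $\mathfrak B$ consists of all basics. For manifolds this is Lurie's operad, by [DAG, Theorem 3.2.7]. In particular $\mathbb E_{\mathbb R^k}\simeq\mathbb E_k$.

For $G:\mathfrak B\to\mathcal S$ and an open set $O$, put
$$G(O)=\operatorname*{colim}_{U\in\mathfrak B,\ U\subset O}G(U).$$
The *stalk* of a presheaf $K$ on $\mathfrak B$ is $K_x=\operatorname{colim}_{U\ni x}K(U)$.

**Lemma 6.1.** *Let $G:\mathfrak B\to\mathcal S$ be local.*

1. *The functor $-\otimes_{\mathfrak B}G$ inverts stalkwise equivalences.*
2. *If $O\subset O'$ is a stratified homotopy equivalence, then $G(O)\simeq G(O')$.*
3. *Let $(O_\alpha)$ be a diagram of open subsets of $O$ such that $\{\alpha:x\in O_\alpha\}$ is weakly contractible for each $x\in O$. Then $\operatorname{colim}G(O_\alpha)\simeq G(O)$. In particular, $G(O)$ can be computed on any subset of $\mathfrak B$ that is a basis of $O$.*

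*Proof.* We adapt an argument from [DAG, §3.3]. It uses the following result [DAG, Proposition A.3.5]: if a hypercomplete sheaf on $Z\times\mathbb R$ is constant on each line $\{z\}\times\mathbb R$, then it is the pullback of its pushforward to $Z$, and that pushforward is hypercomplete.

Let $K\mapsto K^a$ be the colimit-preserving functor from presheaves on $\mathfrak B$ to hypercomplete sheaves on $X$ that sends each open set to the sheaf it represents. Its right adjoint is restriction to $\mathfrak B$. It preserves stalks, and stalks detect equivalences of hypercomplete sheaves.

Fix a space $E$ and put $F=\operatorname{Map}(G(-),E)$. If $x$ is in the centre of $U\in\mathfrak B$, locality gives $F(U)\simeq F^a_x$. So the constant sheaf with value $F(U)$ maps by a stalkwise equivalence to the restriction of $F^a$ to the centre. Sheaves on $\mathbb R^k$ are hypercomplete, so this map is an equivalence. Thus $F^a$ is locally constant on each stratum.

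Let $h:Z\times\mathbb R\to X$ be a homotopy whose paths stay in single strata. The quoted result applies to the hypercompleted pullback $h^*F^a$. So restricting its global sections to any slice $Z\times\{t\}$ is an equivalence. Hence, if a self-map of an open set is stratified homotopic to the identity, hypercompleted pullback along it induces an equivalence on global sections of $F^a$.

Suppose that $i:O\subset O'$ has a stratified homotopy inverse $r$. Apply two-out-of-six to the successive pullbacks along $i$, $r$, $i$. This gives $F^a(O')\simeq F^a(O)$.

In particular, (6.1) gives $F^a(U)\simeq F^a(U_\varepsilon)$ for every $\varepsilon$. Hence $F^a(U)\simeq F^a_x$, and the unit $F\to F^a|_{\mathfrak B}$ is an equivalence. It follows that
$$\operatorname{Map}(K\otimes_{\mathfrak B}G,E)\simeq\operatorname{Map}(K^a,F^a),\qquad\operatorname{Map}(G(O),E)\simeq F^a(O).$$
This proves (1) and (2). For (3), apply (1) to $\operatorname{colim}\chi_{O_\alpha}\to\chi_O$, where $\chi_O(U)$ is a point if $U\subset O$ and is empty otherwise. ∎

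For $\pi\in\Pi_T$, let $\operatorname{Conf}_\pi(U)\subset U^T$ be the open set where points indexed by different blocks are distinct. Write $\operatorname{Conf}_T(U)$ when $\pi$ is discrete. If the functors $g_t$ are local on $\mathfrak B$, then $g_T$ is local on the basis $\mathfrak B^T$ of $X^T$.

**Lemma 6.2.** *Let the $g_t$ be local, and let $U\subset V$ be basics with the same least stratum, not necessarily in $\mathfrak B$. Then $g_T(\operatorname{Conf}_\pi U)\to g_T(\operatorname{Conf}_\pi V)$ is an equivalence.*

*Proof.* Choose charts of $U$ and $V$ with a common origin, and boxes with $U_\delta\subset V_\varepsilon\subset U\subset V$. The injections (6.1) act on $\operatorname{Conf}_\pi$. By Lemma 6.1(2), the inclusions $U_\delta\subset U$ and $V_\varepsilon\subset V$ induce equivalences. Now apply two-out-of-six. ∎

Take $P=\mathfrak B^\otimes$ in §4. Let $\mathfrak D_T^\pi(U)\subset\mathfrak B^T$ consist of the tuples of subsets of $U$ that are pairwise equal or disjoint, and are disjoint across different blocks of $\pi$. Since $X$ is Hausdorff, this is a basis of $\operatorname{Conf}_\pi(U)$.

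The objects of $\mathcal C^\pi_T(U)$ with $\sigma$ surjective form a coreflective subcategory. So, for arbitrary functors $g_t$,
$$\|\mathcal C_T^\pi(U)\|\simeq\operatorname*{colim}_{\mathfrak D^\pi_T(U)}g_T.\tag{6.2}$$

**Lemma 6.3.** *Every family of local functors is Künneth, and for such a family $\|\mathcal C^\pi_T(U)\|\simeq g_T(\operatorname{Conf}_\pi U)$.*

*Proof.* The second assertion follows from (6.2) and Lemma 6.1(3).

After deleting unused inputs, (4.1) becomes the map on colimits of $g_{T\sqcup T'}$ induced by an inclusion of posets. The larger poset is $\mathfrak D^\pi_T(U)\times\mathfrak D^{\pi'}_{T'}(U)$. The smaller consists of those tuples in which all entries are pairwise equal or disjoint. Both are bases of $\operatorname{Conf}_\pi(U)\times\operatorname{Conf}_{\pi'}(U)$, so Lemma 6.1(3) applies. ∎

**Proposition 6.4.** *Let $x_s\in\mathfrak B$ for $s\in S$, and put $g_s=\operatorname{Map}_{\mathfrak B[W^{-1}]}(x_s,-)$.*

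1. *$\operatorname{Mul}_{\mathbb E_{\mathfrak B}}((x_s)_s;U)\simeq g_S(\operatorname{Conf}_SU)$.*
2. *For every unital $Q$, $\operatorname{Mul}_{\mathbb E_{\mathfrak B}\otimes Q}((x_s,y_s)_s;(U,q))\simeq\Theta(g,y;U,q)$.*
3. *The map $\mathbb E_{\mathfrak B}\to\mathbb E_X$ is an equivalence.*

*Proof.* (1) By (2.1), the free $\mathfrak B^\otimes$-algebra on $\coprod g_s$ is
$$U\longmapsto\operatorname{colim}_Tg_T(\operatorname{Conf}_TU).$$
It is local by Lemma 6.2. Among local functors, $g_s$ corepresents evaluation at $x_s$. So this algebra is the free $\mathbb E_{\mathfrak B}$-algebra on generators of colours $x_s$. Take its multilinear part.

(2) By Lemma 6.3, Proposition 4.1 computes every summand of the free $(\mathfrak B^\otimes\otimes Q)$-algebra on $\coprod g_s\times\operatorname{Map}(y_s,-)$. By (4.2) and Lemmas 6.2 and 6.3, these summands are local in $U$. Conclude as in (1).

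(3) Left Kan extension from $\mathfrak B$ to all basics is fully faithful. It preserves local functors by Lemma 6.2 with $|T|=1$. On local functors its counit is an equivalence by Lemma 6.1(3). So restriction is an equivalence between the two categories of local functors, and it matches the two versions of $g_s$.

By (1) and Lemma 6.1(3), the map $\mathbb E_{\mathfrak B}\to\mathbb E_X$ is therefore an equivalence on all spaces of operations. It is essentially surjective, since every basic contains a member of $\mathfrak B$ with the same least stratum. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

Let $\mathfrak B$ be the basis of $\mathbb R^k$ consisting of products of nonempty open intervals. Every inclusion lies in $W$, and $\mathfrak B$ has a terminal object, so $g_s=\ast$. By Proposition 6.4, (4.2) and (6.2), the space to be computed is
$$K_{N_q}\otimes_{\Pi_S}\big(\pi\mapsto\|\mathfrak D_S^\pi(\mathbb R^k)\|\big).$$

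Let $\mathfrak D$ be the poset of $S$-tuples of nonempty open intervals that are pairwise equal or disjoint. Regard $\mathfrak D^k$ as a subset of $\mathfrak B^S$. For each $\pi$, the set $\mathfrak D^k\cap\mathfrak D^\pi_S(\mathbb R^k)$ is still a basis of $\operatorname{Conf}_\pi(\mathbb R^k)$. By Lemma 6.1(3), our space is the colimit of $K_{N_q}\circ\ker$ over $(\mathfrak D^k)^{\rm op}$.

Each $D\in\mathfrak D$ determines an ordered partition $\alpha(D)$, which gives a functor $\mathfrak D^{\rm op}\to F(S)$. For fixed $\alpha$, the poset $\{D:\alpha\le\alpha(D)\}$ is a basis of the nonempty convex open set
$$\{x\in\mathbb R^S:\ x_s<x_t\text{ whenever the block of }s\text{ precedes that of }t\text{ in }\alpha\}.$$
It is weakly contractible by Lemma 6.1(2) and (3) with $G=\ast$. So the functor is cofinal. Since $\ker(D_1,\dots,D_k)=\bigwedge_i\alpha(D_i)$, the formula follows, naturally in $Q$.

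Now let $Q$ be reduced and let $|S|=n\geq1$. An ordered partition with $m$ blocks is a face of the permutohedron of dimension $n-m$. So the colimit has a finite filtration with one quotient
$$\Sigma^{\dim\alpha_1+\dots+\dim\alpha_k}\Big(\prod_{B\in\alpha_1\wedge\dots\wedge\alpha_k}Q(|B|)\Big)_+$$
for each element of $F(S)^k$. For $k=1$, taking Euler characteristics gives
$$f_{\mathbb E_1\otimes Q}(z)=\sum_{m\ge0}\big(1-f_Q(-z)\big)^m.$$
This proves (1).

The top quotient is $\Sigma^{k(n-1)}Q(n)_+$, and all other quotients involve only smaller arities. By induction on $n$, a map $Q\to Q'$ is a homology equivalence in every arity if and only if $\mathbb E_k\otimes Q\to\mathbb E_k\otimes Q'$ is.

By [SY], the tensor product of a $d$-connected and a $d'$-connected reduced operad is $(d+d'+2)$-connected, for $d,d'\ge-2$. The operad $\mathbb E_k$ is $(k-2)$-connected. So for $k\ge3$ the spaces of operations of $\mathbb E_k\otimes Q$ and $\mathbb E_k\otimes Q'$ are simply connected. Whitehead's theorem gives (2). ∎

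### Proof of Theorem C

Let $\mathfrak B$ and $\mathfrak B'$ be the posets of all basics of $X$ and $Y$. Put
$$P=\mathfrak B^\otimes,\qquad Q=\mathfrak B'^\otimes,\qquad R=(\mathfrak B\times\mathfrak B')^\otimes.$$
Products of open sets define a map $P\otimes Q\to R$. It localizes to $\mathbb E_X\otimes\mathbb E_Y\to\mathbb E_{\mathfrak B\times\mathfrak B'}$, which is essentially surjective. The target is $\mathbb E_{X\times Y}$ by Proposition 6.4(3). It remains to compare spaces of operations.

Fix a colour $(U,V)$ and a finite set $T$. The source and target of $\theta$ preserve colimits in each $g_t$. So $\theta$ is obtained by tensoring with $g_T$ from its restriction to corepresentables. That restriction is the first of two maps of presheaves on $(\mathfrak B\times\mathfrak B')^T$:
$$\Theta_0\longrightarrow\operatorname{Mul}_{P\otimes Q}(-;(U,V))\longrightarrow\operatorname{Mul}_R(-;U\times V).\tag{7.1}$$

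*The composite is a stalkwise equivalence.* Fix $(a,b)\in X^T\times Y^T$. Taking the stalk at $a$ amounts to taking $g_t(U')=\ast$ if $a_t\in U'$, and $g_t(U')=\emptyset$ otherwise. For this family, (6.2) shows that $\|\mathcal C^\pi_T(U)\|$ is contractible if $a\in\operatorname{Conf}_\pi(U)$ and is empty otherwise.

By (4.2), the partial stalk of $\Theta_0$ at $a$ is empty unless $a\in U^T$. In that case its value at $(V_t)_t$ is
$$\prod_{B\in\ker a}\operatorname{Mul}_Q((V_t)_{t\in B};V).$$
Now let each $V_t$ shrink to $b_t$. The result is contractible if $b\in V^T$ and if $b_t\ne b_{t'}$ for all distinct $t,t'$ with $a_t=a_{t'}$. Otherwise it is empty. These conditions say exactly that $(a,b)\in\operatorname{Conf}_T(U\times V)$. The last presheaf in (7.1) has the same stalks, which proves the claim.

Let $g_t$ and $g'_t$ be local functors on $\mathfrak B$ and $\mathfrak B'$. Tensor (7.1) with $g_T\boxtimes g'_T$. The first map becomes an equivalence by Proposition 4.1 and Lemma 6.3; in fact this happens already after tensoring with $g_T$. The composite becomes an equivalence by Lemma 6.1(1). Hence so does the second map.

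Given colours $(x_s,y_s)_{s\in S}$, let $g_s$ and $g'_s$ be the local functors corepresenting evaluation at $x_s$ and $y_s$. Put $G=\coprod_sg_s\boxtimes g'_s$. By (2.1), we have proved that
$$\operatorname{Free}_{P\otimes Q}(G)(U,V)\to\operatorname{Free}_R(G)(U\times V)$$
is an equivalence. The right side is local by Lemma 6.2, so the left side is local too. These are therefore the free algebras over $\mathbb E_X\otimes\mathbb E_Y$ and $\mathbb E_{\mathfrak B\times\mathfrak B'}$ on generators of the given colours. Their multilinear parts are the spaces of operations we had to compare. ∎

## 8. Factorization algebras

Let $\mathcal V$ be as in Theorem D. Define the operad $\operatorname{Open}(X)^\otimes$ in the same way as $\mathfrak B^\otimes$, using all open sets. A *Weiss sieve* on $O$ is a downward closed family of open subsets of $O$ such that each finite subset of $O$ lies in some member.

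A *constructible factorization algebra* is an $\operatorname{Open}(X)^\otimes$-algebra $F$ in $\mathcal V$ with three properties.

* It sends finite disjoint unions, including the empty union, to tensor products.
* For every Weiss sieve on $O$, it exhibits $F(O)$ as the colimit over the sieve.
* It inverts $W$.

For conically smooth spaces with enough good disks and presentable coefficients, the next result is proved in [KSW]. Steps 1 and 2 follow the pattern of [DAG, §§3.4–3.6].

**Proposition 8.1.** *The subcategory $\operatorname{Fact}^c(X;\mathcal V)$ is closed under pointwise tensor products and sifted colimits. Restriction to basics is a symmetric monoidal equivalence*
$$\operatorname{Fact}^c(X;\mathcal V)\simeq\operatorname{Alg}_{\mathbb E_X}(\mathcal V).$$
*Moreover, every $F\in\operatorname{Fact}^c(X;\mathcal V)$ has the following property.*

$(\ast)$ *If $(O_\alpha)$ is a diagram of open subsets of $O$, and $\{\alpha:\Sigma\subset O_\alpha\}$ is weakly contractible for every finite $\Sigma\subset O$, then $F(O)\simeq\operatorname{colim}F(O_\alpha)$.*

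*Proof.* **Step 1: a sifted indexing category.** Let $\operatorname{Disj}(O)$ be the poset of finite disjoint unions of basics in $O$. Basics are connected, so we may identify such a union $c$ with its family of components. For finite $\Sigma\subset O$, the members containing $\Sigma$ form a cofiltered poset.

Put $\mathcal A=(\mathbb E_X^\otimes)_{\rm act}$, and define a presheaf on $\mathcal A$ by
$$\Psi(O)=\operatorname*{colim}_{c\in\operatorname{Disj}(O)}\operatorname{Map}_{\mathcal A}(-,c).$$
For $x=(x_s)_{s\in S}$, Proposition 6.4(1) gives $\operatorname{Map}_{\mathcal A}(x,c)\simeq g_S(\operatorname{Conf}_Sc)$. This equivalence is induced by composition of operations, so it is natural in $c$. Lemma 6.1(3) then gives
$$\Psi(O)(x)\simeq g_S(\operatorname{Conf}_SO).\tag{8.1}$$
For a second object $x'=(x'_s)_{s\in S'}$, apply the same lemma to the open sets $\operatorname{Conf}_Sc\times\operatorname{Conf}_{S'}c$. We obtain
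$$\operatorname*{colim}_{c\in\operatorname{Disj}(O)}\operatorname{Map}(x,c)\times\operatorname{Map}(x',c)\simeq\Psi(O)(x)\times\Psi(O)(x').\tag{8.2}$$

Let $\mathcal A_O$ be the category of elements of $\Psi(O)$. The functor $\operatorname{Disj}(O)\to\mathcal A_O$ is cofinal by the definition of $\Psi(O)$. So the colimit in (8.2) may be taken over $\mathcal A_O$. The fibre of (8.2) over a pair of elements is then the classifying space of their category of cospans in $\mathcal A_O$. These fibres are contractible and $\mathcal A_O$ is nonempty. Hence $\mathcal A_O$ is sifted.

**Step 2: extension from basics.** An $\mathbb E_X$-algebra $A$ determines a symmetric monoidal functor $\mathcal A\to\mathcal V$. By Step 1, the colimit
$$\widehat A(O)=\operatorname*{colim}_{c\in\operatorname{Disj}(O)}\bigotimes_jA(c_j)\simeq\operatorname*{colim}_{\mathcal A_O}A$$
exists and is preserved by tensor products. It therefore defines the operadic left Kan extension of $A$ to $\operatorname{Open}(X)^\otimes$ [HA, §§3.1.1–3.1.3].

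The extension agrees with $A$ on basics, so $A\mapsto\widehat A$ is fully faithful. By siftedness, this functor commutes with pointwise tensor products, the unit, and sifted colimits. The algebra $\widehat A$ sends disjoint unions to tensor products, because $\operatorname{Disj}(O\sqcup O')=\operatorname{Disj}(O)\times\operatorname{Disj}(O')$.

For a diagram as in $(\ast)$, formula (8.1) and Lemma 6.1(3) give $\Psi(O)\simeq\operatorname{colim}\Psi(O_\alpha)$. For $v\in\mathcal V$ we have
$$\operatorname{Map}(\widehat A(O),v)\simeq\operatorname{Map}\big(\Psi(O),\operatorname{Map}(A(-),v)\big).$$
So $\widehat A$ satisfies $(\ast)$. Weiss sieves satisfy the hypothesis of $(\ast)$, and hence $\widehat A\in\operatorname{Fact}^c(X;\mathcal V)$.

**Step 3: every $F$ is such an extension.** Let $A$ be the restriction of $F$. Call an open set *good* if the counit $\widehat A\to F$ is an equivalence on all its open subsets.

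A union of good sets is good. Indeed, on any open subset of the union, the finite disjoint unions of good sets form a Weiss sieve. So there is a largest good set $X_0$. Suppose that $Z=X\setminus X_0$ is nonempty.

Let $\dim x$ be the dimension of the stratum at $x$. In a basic, points outside the centre have larger dimension than points of the centre. So the sets $\{\dim\le n\}$ are closed. By Baire's theorem for the locally compact Hausdorff space $Z$, there is an open set $O$ meeting $Z$ such that $\dim$ is bounded on $O\cap Z$. Choose $x\in O\cap Z$ of maximal dimension, a chart with origin $x$, and a box $U\subset O$ around $x$. Then the complement of the centre of $U$ lies in $X_0$.

Let $O'\subset U$ be open. Consider the subsets of $O'$ that are finite disjoint unions of good sets and boxes of this chart. This family is closed under binary intersections, and every finite subset of $O'$ lies in a member. So it is cofinal in the Weiss sieve it generates. The counit is an equivalence on each member, because boxes are basics. It is therefore an equivalence on $O'$.

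Thus $U$ is good, which contradicts $x\in Z$. ∎

For a conically smooth space, one usually imposes constructibility only on conically smooth basics. The proof above also applies to that basis, since it contains the boxes of smooth charts. By Proposition 6.4(3), the two conventions agree.

### Proof of Theorem D

By Proposition 8.1, $\operatorname{Fact}^c(Y;\mathcal V)$ satisfies the hypotheses imposed on $\mathcal V$. For $F\in\operatorname{Fact}^c(X\times Y;\mathcal V)$, define its pushforward by $\rho F(O)(O')=F(O\times O')$. We first check that $\rho F$ belongs to the stated target.

Property $(\ast)$ gives
$$F(O\times O')\simeq\operatorname*{colim}_{c\in\operatorname{Disj}(O)}\ \bigotimes_jF(c_j\times O').\tag{8.3}$$
Hence $F(O\times-)$ inverts $W$. It sends disjoint unions to tensor products, and it satisfies Weiss descent by $(\ast)$. So $\rho F$ takes values in $\operatorname{Fact}^c(Y;\mathcal V)$. By symmetry, $\rho F$ also inverts $W$ in the $X$-variable.

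Sifted colimits in $\operatorname{Fact}^c(Y;\mathcal V)$ are computed pointwise. Therefore (8.3) identifies $\rho F$ with the extension, as in Step 2, of its restriction to basics. Thus $\rho F\in\operatorname{Fact}^c(X;\operatorname{Fact}^c(Y;\mathcal V))$.

Under the equivalences of Proposition 8.1, the symmetric monoidal functor $\rho$ becomes the restriction functor
$$\operatorname{Alg}_{\mathbb E_{X\times Y}}(\mathcal V)\to\operatorname{Alg}_{\mathbb E_X}\big(\operatorname{Alg}_{\mathbb E_Y}(\mathcal V)\big).$$
This is an equivalence by Theorem C. ∎
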